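\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\overline{\Omega}^h}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\sc Horofunction duality and the rigidity of\\ Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens and Power showed that the horofunction compactification of the Hilbert geometry of a symmetric cone is homeomorphic to the dual unit ball of the tangent norm, with parts corresponding to faces. They asked which other Hilbert geometries have this property. We solve this problem for all Hilbert geometries with a cocompact isometry group: the property holds exactly when the cone is a direct sum of symmetric cones and smooth strictly convex cones. In particular, it characterises the symmetric cones among the homogeneous ones. Without any assumption on isometries, we show that the same cones are the only ones for which there is, at every basepoint, such a homeomorphism that is compatible with the differentials of the horofunctions. Both results rest on a classification of the finite dimensional cones whose face lattice is modular: they are the direct sums of symmetric cones and strictly convex cones. We also prove that the horofunction compactification of a Hilbert geometry is a closed ball whenever all its horofunctions are Busemann points.
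\end{abstract}

{\small {\bf Subject Classification:} Primary 53C60; Secondary 53C24, 52A20, 17C37, 06C20}

{\footnotesize\tableofcontents}

\section{Introduction}
On a Hadamard manifold each horofunction is determined by its differential at the basepoint, and the horofunction compactification is a copy of the closed unit ball of the cotangent space, see \cite{EO}. Lemmens and Power \cite{LP} found that this picture survives in several Finsler geometries whose unit balls have corners and flat pieces. In these geometries the horofunction boundary is divided into parts, which fit together like the faces of the dual unit ball. Our aim is to determine how far this duality extends among Hilbert geometries. The question was posed in \cite[Section 5.1]{LP}.

\begin{problem}\label{problem}
Which Hilbert geometries admit a homeomorphism from the horofunction compactification onto the dual unit ball of the tangent norm at the basepoint, under which each part becomes the relative interior of a boundary face?
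\end{problem}

We call such a homeomorphism a \emph{duality map}. In \cite{LP} one is constructed for each symmetric cone, by means of the spectral theory of Euclidean Jordan algebras. Two hypotheses are proposed there as the basis for a more general theory: that the isometry group is transitive, and that all horofunctions come from geodesics. We show that the Jordan structure cannot be avoided, except when the domain is smooth and strictly convex or is a join of smaller domains.

Call a cone \emph{round} if its cross-sections are strictly convex and have a $C^1$-boundary. For Hilbert geometries with a cocompact isometry group we solve Problem \ref{problem} completely (Theorem \ref{thm:cocompact}). A duality map exists if and only if every horofunction is a Busemann point, and this happens if and only if the cone is a direct sum of symmetric cones and round cones. So a homogeneous cone admits a duality map only if it is symmetric.

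In the absence of isometries a duality map can exist by accident, matching a part with an unrelated face, see Section \ref{sec:final}. The maps for Hadamard manifolds and for symmetric cones are not of this kind. Up to sign, they send each horofunction into the relative interior of a face that contains its subdifferential at the basepoint. We call such duality maps \emph{natural}. We prove that an arbitrary Hilbert geometry has a natural duality map at every basepoint if and only if its cone is a direct sum of symmetric cones and round cones (Theorem \ref{thm:natural}).

In both cases we show that the lattice of faces of the cone, or of its dual, is modular. We then classify the cones with this property (Theorem \ref{thm:modular}): an indecomposable cone with a modular face lattice is strictly convex or symmetric. Thus the simple Euclidean Jordan algebras of rank at least three are singled out by the lattice of faces alone, with no assumption of homogeneity, self-duality or regularity. The study of these cones goes back to Barker \cite{Bar}, who treated low dimensions. The closest earlier result is due to Labardini-Fragoso, Neumann-Coto and Takane \cite{LNT}. They showed that a convex body with an irreducible modular face lattice is strictly convex, or has dimension $8$, $14$ or $26$, or admits a face-preserving homeomorphism onto a section of a cone of Hermitian matrices. Our theorem replaces the homeomorphism by a linear isomorphism of cones, and it settles the three exceptional dimensions.

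We also determine the global topology of the compactification whenever all horofunctions are Busemann points, as is the case for polytopes, planar domains and domains with a $C^1$-boundary. It is a closed ball, whose boundary is the space of pairs formed by a boundary point of the domain and a supporting hyperplane at that point (Theorem \ref{thm:ball}).

The link between horofunction compactifications and dual balls was raised by Kapovich and Leeb \cite{KL}. Besides the cases in \cite{LP}, it has been established for polyhedral norms \cite{JS}, for the Thompson distance on symmetric cones \cite{L}, and for noncompact Hermitian symmetric spaces \cite{CCL}. The Busemann points of a general Hilbert geometry were found by Walsh \cite{Wa1}, and their parts by Lemmens and Walsh \cite{LW}. Theorem \ref{thm:cocompact} is related to the rank rigidity theorem of Zimmer \cite{Zi}, by which an irreducible domain with a \emph{discrete} cocompact group of automorphisms is strictly convex or symmetric if its extreme points form a closed set. This yields the rigidity in Theorem \ref{thm:cocompact} for such domains. It does not extend to non-discrete groups, see Section \ref{sec:final}, and our proof does not use it.

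Several of our tools have a history. Obtaining automorphisms from the projectivities of an incidence geometry at infinity is the idea behind Leeb's characterisation of higher rank symmetric spaces \cite{Le}. Krauss, Schillewaert and Van Maldeghem \cite{KSV} characterised the Veronese embeddings of Moufang planes by axioms that include the existence of tangent spaces, which in our setting has to be proved. The last step in the proof of Theorem \ref{thm:modular} uses facial derivations, as in Connes \cite{Co}, and symmetric transition probabilities, as in Alfsen and Shultz \cite[Chapter 9]{AS}. The rescaling argument for cocompact groups is in the spirit of Benz\'ecri \cite{Bz}.

\section{Metric geometry preliminaries}
Let $(X,d)$ be a proper geodesic metric space with basepoint $b$. For $y\in X$ put $h_y(x)=d(x,y)-d(b,y)$. The closure of $\{h_y\colon y\in X\}$ under pointwise convergence is the \emph{horofunction compactification} $\overline{X}^h$. It is compact and metrisable, and $y\mapsto h_y$ identifies $X$ with a dense open subset. The members of $\partial\overline{X}^h=\overline{X}^h\setminus X$ are the \emph{horofunctions}. Those that are limits of almost geodesics are the \emph{Busemann points}, see \cite{Ri}. A change of basepoint alters each function in $\overline{X}^h$ by an additive constant.

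Two horofunctions are in the same \emph{part} if their difference is bounded. This is the partition of the whole boundary used in \cite{CCL}. On the Busemann points it agrees with the partition by the detour distance used in \cite{LP}. For Hilbert geometries this can be seen by comparing Lemma \ref{lem:theta} below with \cite[Theorem 4.9]{LW}.

Now suppose that $X$ is a manifold with a Finsler distance, and let $B_b^*$ be the closed unit ball of the dual of the norm on $T_bX$. A \emph{duality map at $b$} is a homeomorphism $\Phi\colon\overline{X}^h\to B_b^*$ that maps each part onto the relative interior of a boundary face. The \emph{subdifferential} $\partial h(b)$ of a horofunction $h$ is the set of covectors $\xi$ such that $h(b+v)\geq h(b)+\xi(v)+o(\|v\|)$ in a chart. We say that $\Phi$ is \emph{natural} if, for each horofunction $h$, the smallest face of $B_b^*$ containing $\Phi(h)$ also contains $\partial h(b)$.

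\section{Hilbert geometries}
\subsection{Cones, faces and Busemann points}
All vector spaces are real and finite dimensional. A \emph{cone} is a closed convex cone $K$ with $K\cap-K=\{0\}$. We write $x\leq y$ if $y-x\in K$, and $\ri K$ for the relative interior. The dual cone $K^*$ is always taken in the dual of $\spn K$, and $\Aut(K)$ is the group of linear automorphisms of $K$.

We count $\{0\}$ and $K$ among the faces of $K$, and we do not require faces to be exposed. The smallest face containing $x\in K$ is
\[
\face(x)=\{v\colon 0\leq v\leq\lambda x\mbox{ for some }\lambda\geq0\},
\]
and $x\in\ri\face(x)$. For a face $F$ let $F^\perp=\{\psi\in K^*\colon\psi|_F=0\}$. This is a face of $K^*$, and it is nonzero unless $F=K$. The faces form a lattice, in which $F\vee H$ is the smallest face containing $F$ and $H$. We call $K$ \emph{modular} if this lattice is modular, that is,
\[
(F_1\vee H)\cap F=F_1\vee(H\cap F)\mbox{\quad for all faces $F_1\subseteq F$ and $H$.}
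\]

The cone $K$ is \emph{strictly convex} if its faces other than $\{0\}$ and $K$ are rays. So $K$ is round if and only if both $K$ and $K^*$ are strictly convex. It is \emph{symmetric} if it is self-dual for some inner product and $\Aut(K)$ is transitive on $\ri K$. By the Koecher--Vinberg theorem the symmetric cones are the cones of squares in Euclidean Jordan algebras, and any point of $\ri K$ can be taken as the unit, see \cite{FK}. Finally, $K$ is \emph{stable} if the nonempty faces of a compact base of $K$ form a closed set in the Hausdorff metric. In a stable cone the function $x\mapsto\dim\face(x)$ is lower semicontinuous, because a limit of faces of dimension $k$ is a face of dimension at most $k$.

Throughout, $C$ is a cone with nonempty interior $C^\circ$ in a space $V$ with $\dim V\geq2$. Fix $\omega\in\ri C^*$ and let $\Omega=\{x\in C^\circ\colon\omega(x)=1\}$. For $u\in C^\circ$ the set of \emph{states} is $S_u=\{\psi\in C^*\colon\psi(u)=1\}$. For $x\in V$ we put
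\[
M(x/u)=\max_{\psi\in S_u}\psi(x)=\min\{\lambda\colon x\leq\lambda u\}\mbox{\quad and\quad}A_u(x)=\{\psi\in S_u\colon\psi(x)=M(x/u)\}.
\]
The \emph{Hilbert distance} on $\Omega$ is $d_H(x,y)=\log M(x/y)+\log M(y/x)$, and every Hilbert geometry arises in this way. It is a Finsler distance, with norm $M(v/u)+M(-v/u)$ on the tangent space $V/\R u$ at $u\in\Omega$, see \cite{Nu}. The dual unit ball is therefore
\[
B_u^*=S_u-S_u.
\]
We extend the functions in $\Oh$ to $C^\circ$ by making them constant on rays.

For a nonzero face $E$ of $C^*$, a point $z\in\ri E^*$ and $x\in V$, let
\[
M_E(x/z)=\max\{\phi(x)/\phi(z)\colon\phi\in E\setminus\{0\}\}.
\]
We will use the following results of Walsh \cite[Theorems 1.1--1.3]{Wa1}. He states the first one in terms of iterated tangent cones, whose duals are the faces $E$.

\begin{theorem}[Walsh]\label{thm:walsh}
For a Hilbert geometry $(\Omega,d_H)$ with basepoint $u$ the following hold.
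\begin{enumerate}[(i)]
\item The Busemann points are the functions
\[
h_{y,E,z}(x)=\log\frac{M(y/x)}{M(y/u)}+\log\frac{M_E(x/z)}{M_E(u/z)},
\]
where $y\in\partial\Omega$, $E$ is a nonzero face of $C^*$ that vanishes at $y$, and $z\in\ri E^*$.
\item Every horofunction is a Busemann point if and only if $C^*$ is stable.
\item The identity map on $\Omega$ extends to a continuous map $\pi\colon\Oh\to\mathrm{cl}\,\Omega$.
\end{enumerate}
\end{theorem}

Up to a constant factor, the exponential of $h_{y,E,z}$ is the maximum of the smooth functions $x\mapsto\psi(y)\phi(x)/(\psi(x)\phi(z))$, where $\psi\in S_u$ and $\phi\in E\cap S_u$. By Danskin's formula, the subdifferential of such a maximum is the convex hull of the gradients of the maximising functions. Hence
\begin{equation}\label{eq:subdiff}
\partial h_{y,E,z}(u)=\{\phi\in E\cap S_u\colon\phi(z)\mbox{ is minimal}\}-A_u(y).
\end{equation}

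\subsection{Summary of results}
Our first result makes no assumption on the Hilbert geometry.

\begin{theorem}\label{thm:natural}
The following are equivalent.
\begin{enumerate}[(i)]
\item $(\Omega,d_H)$ has a natural duality map at every basepoint.
\item $C$ and $C^*$ are modular.
\item $C$ is a direct sum of symmetric cones and round cones.
\end{enumerate}
\end{theorem}

If there are enough isometries, then one basepoint suffices and naturality is not needed.

\begin{theorem}\label{thm:cocompact}
If the isometry group of $(\Omega,d_H)$ acts cocompactly, then the following are equivalent.
\begin{enumerate}[(i)]
\item $(\Omega,d_H)$ has a duality map at some basepoint.
\item Every horofunction is a Busemann point.
\item $C$ is stable.
\item $C$ is a direct sum of symmetric cones and round cones.
\end{enumerate}
If the isometry group acts transitively, then these conditions hold if and only if $C$ is symmetric.
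\end{theorem}

The rigidity in these theorems comes from the next result, which is proved in Section \ref{sec:modular}.

\begin{theorem}\label{thm:modular}
A cone is modular if and only if it is a direct sum of symmetric cones and strictly convex cones.
\end{theorem}

To describe the topology of $\Oh$ we fix a basepoint $u$ and put
\[
\Sigma=\{(y,\phi)\in\partial\Omega\times S_u\colon\phi(y)=0\}.
\]
This compact set is partitioned into the \emph{cells}
\[
\Sigma(F,E)=\{(y,\phi)\in\Sigma\colon y\in\ri F\mbox{ and }\phi\in\ri E\},
\]
where $F$ is a nonzero face of $C$ and $E$ is a nonzero face of $F^\perp$. The cell $\Sigma(F,E)$ is homeomorphic to a Euclidean space of dimension $\dim F+\dim E-2$.

\begin{theorem}\label{thm:ball}
For a Hilbert geometry $(\Omega,d_H)$ the following hold.
\begin{enumerate}[(i)]
\item If every horofunction is a Busemann point, then $\Oh$ is homeomorphic to a closed ball, with $\Omega$ as its interior. Moreover, there is a homeomorphism $\Theta\colon\partial\Oh\to\Sigma$ that maps the part of $h_{y,E,z}$ onto $\Sigma(\face(y),E)$.
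\item There is a duality map at $u$ if and only if every horofunction is a Busemann point and some homeomorphism $\Sigma\to\partial B_u^*$ maps each cell onto the relative interior of a face.
\end{enumerate}
\end{theorem}

\section{The global topology of the compactification}
\subsection{Splitting the horofunctions}
In this section the basepoint $u$ is fixed. For $h\in\Oh$ with $y=\pi(h)$ define $f_h\colon C^\circ\to(0,\infty)$ by
\[
h(x)=\log\frac{M(y/x)}{M(y/u)}+\log f_h(x).
\]
Then $f_h(x)$ depends continuously on $h$, and $f_{h_y}(x)=M(x/y)/M(u/y)$ for $y\in\Omega$. Taking limits, we see that each $f_h$ is convex, order-preserving and positively homogeneous, with $f_h(u)=1$.

Let $h$ be a horofunction and $h_{y_k}\to h$. Then $y_k\to y\in\partial\Omega$, so $M(u/y_k)\to\infty$. The convex functions $f_{h_{y_k}}$ converge locally uniformly, and $f_{h_{y_k}}(x+ty_k)=f_{h_{y_k}}(x)+t/M(u/y_k)$. It follows that
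\begin{equation}\label{eq:flat}
f_h(x+ty)=f_h(x)\mbox{\quad for all }x\in C^\circ\mbox{ and }t\geq0.
\end{equation}

\begin{lemma}\label{lem:split}
For $i=1,2$ let $g_i=\log M(y_i/\cdot)+\log f_i$, where $y_i\in C$ satisfies $M(y_i/u)=1$, and $f_i\colon C^\circ\to(0,\infty)$ is order-preserving with $f_i(u+ty_i)=1$ for all $t\geq0$. If $|g_1-g_2|\leq c$, then $e^{-c}y_1\leq y_2\leq e^cy_1$.
\end{lemma}
\begin{proof}
We have $g_1(u+ty_1)=-\log(1+t)$ and $f_2(u+ty_1)\geq f_2(u)=1$. So $M(y_2/(u+ty_1))\leq e^c/(1+t)$, that is, $(1+t)y_2\leq e^c(u+ty_1)$. Dividing by $t$ and letting $t\to\infty$ gives $y_2\leq e^cy_1$. The other inequality follows by symmetry.
\end{proof}

Taking $c=0$, we find that the Busemann point $h=h_{y,E,z}$ has $\pi(h)=y$ and $f_h=M_E(\cdot/z)/M_E(u/z)$.

\subsection{The map $\Theta$}
We will encode $f_h$ by its mean gradient, much as a convex body is assigned its Steiner point. Fix a probability measure $\mu$ on $C^\circ$ with a positive continuous density, such that $\log M(x/u)$ and $\log M(u/x)$ are integrable. For a nonzero face $E$ of $C^*$, possibly $C^*$ itself, and $z\in\ri E^*$ put
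\[
\Psi_E(z)=\int\log M_E(x/z)\,\mathrm{d}\mu(x)\mbox{\quad and\quad}s_E(z)=\int\nabla_xM_E(x/z)\,\mathrm{d}\mu(x).
\]
As $M(u/x)^{-1}u\leq x\leq M(x/u)u$, the difference $\Psi_E(z)-\log M_E(u/z)$ is bounded. So $\Psi_E$ tends to $\infty$ at each point of the boundary of $E^*$, and $\Psi_E(z)+\log\|z\|$ is bounded below.

\begin{lemma}\label{lem:barrier}
The function $\Psi_E$ is strictly convex and differentiable, with $\nabla\Psi_E=-s_E$. The map $s_E$ is a homeomorphism from $\ri E^*$ onto $\ri E$. It is homogeneous of degree $-1$, and $s_E(z)(z)=1$.
\end{lemma}
\begin{proof}
For each $x\in C^\circ$ the function $z\mapsto\log M_E(x/z)=\max_\phi(\log\phi(x)-\log\phi(z))$ is convex. Let $z$ be the midpoint of distinct points $z_0,z_1\in\ri E^*$. Since $C^*\cap\spn E=E$, restriction to $\spn E$ maps $C$ onto a dense convex subset of $E^*$, and hence $C^\circ$ onto $\ri E^*$. Choose $x\in C^\circ$ that restricts to $z$, and $\phi\in E$ with $\phi(z_0)\neq\phi(z_1)$. Then
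\[
M_E(x/z_0)M_E(x/z_1)\geq\frac{\phi(z)^2}{\phi(z_0)\phi(z_1)}>1=M_E(x/z)^2.
\]
The strict inequality between the outer terms persists near $x$, so $\Psi_E$ is strictly convex.

Fix $z$. For almost every $x$ the convex function $M_E(\cdot/z)$ is differentiable at $x$. Its gradient is then the unique $\phi_x\in E$ with $\phi_x(z)=1$ and $\phi_x(x)=M_E(x/z)$. As the maximiser is unique, $\log M_E(x/\cdot)$ is differentiable at $z$ with gradient $-\phi_x$. These functions are locally Lipschitz, uniformly in $x$, so we may differentiate under the integral. This gives $\nabla\Psi_E=-s_E$. It also shows that $s_E(z)(z)=1$ and that $s_E$ is homogeneous of degree $-1$.

The gradient of a differentiable strictly convex function is continuous and injective. For $w\in E^*\setminus\{0\}$ the function $t\mapsto\Psi_E(z+tw)$ is nonincreasing and strictly convex, so $s_E(z)(w)>0$. Thus $s_E(z)\in\ri E$. Conversely, if $\psi\in\ri E$, then $\Psi_E+\psi$ has compact sublevel sets in $\ri E^*$, and $s_E(z)=\psi$ at its minimiser. So $s_E$ is a continuous bijection, and it is a homeomorphism by invariance of domain.
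\end{proof}

Let $h\in\Oh$. If $f_h$ is differentiable at $x$, then $\phi=\nabla f_h(x)$ satisfies
\begin{equation}\label{eq:grad}
\phi\in C^*,\qquad\phi(x)=f_h(x)\mbox{\qquad and\qquad}\phi\leq f_h\mbox{ on }C^\circ.
\end{equation}
In particular, $0<\phi(u)\leq1$. So we can define
\[
s(h)=\int\nabla f_h(x)\,\mathrm{d}\mu(x)\mbox{\quad and\quad}\Theta(h)=\Big(\pi(h),\frac{s(h)}{s(h)(u)}\Big)\in\mathrm{cl}\,\Omega\times S_u.
\]

\begin{lemma}\label{lem:theta}
The map $\Theta$ is continuous on $\Oh$ and maps $\partial\Oh$ onto $\Sigma$. The parts are the preimages of the cells. Over each cell $\Theta$ has a continuous section, whose image is the set of Busemann points in the corresponding part.
\end{lemma}
\begin{proof}
If $h_k\to h$, then $\nabla f_{h_k}\to\nabla f_h$ almost everywhere by \cite[Theorem 24.5]{Ro}. Continuity follows by dominated convergence.

Let $h$ be a horofunction with $\Theta(h)=(y,\phi)$. By (\ref{eq:flat}) the gradients of $f_h$ vanish at $y$, so $(y,\phi)\in\Sigma$. Put $E=\face(\phi)$. The integral of $\nabla f_h$ over any measurable set lies between $0$ and $s(h)$, and hence in $E$. So $\nabla f_h(x)\in E$ for almost every $x$. These gradients are bounded and $s(h)\in\ri E$, so they are dominated by $c\,s(h)$ for some constant $c$. From (\ref{eq:grad}) and the continuity of $f_h$ we get $s(h)\leq f_h\leq c\,s(h)$ on $C^\circ$. Thus
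\begin{equation}\label{eq:bounded}
h-\log M(y/\cdot)-\log\phi\mbox{\quad is bounded.}
\end{equation}

Let $h'$ be a second horofunction, with $\Theta(h')=(y',\phi')$. If $\face(y)=\face(y')$ and $\face(\phi)=\face(\phi')$, then $h-h'$ is bounded by (\ref{eq:bounded}). Conversely, if $h-h'$ is bounded, then $\face(y)=\face(y')$ by Lemma \ref{lem:split}. Now (\ref{eq:bounded}) shows that $\log\phi-\log\phi'$ is bounded on $C^\circ$, so $\face(\phi)=\face(\phi')$.

Finally, $\Theta(h_{y,E,z})=(y,s_E(z)/s_E(z)(u))$, and $h_{y,E,z}$ does not change when $z$ is rescaled. By Lemma \ref{lem:barrier}, the required section over $\Sigma(F,E)$ is $(y,\phi)\mapsto h_{y,E,s_E^{-1}(\phi)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}
\begin{proof}[Proof of Theorem \ref{thm:ball}]
(i) By Lemma \ref{lem:theta}, $\Theta$ is a continuous bijection from the compact set $\partial\Oh$ onto $\Sigma$, and it maps the parts as stated. It remains to show that $\Oh$ is a ball.

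Identify $V^*$ with $V$ by an inner product with $(u|\cdot)=\omega$. Let $Y$ be the closed hemisphere of unit vectors in $\ker\omega\times[0,\infty)$. For $h\in\Oh$ with $\Theta(h)=(y,\phi)$, let $\Lambda(h)\in Y$ be the unit vector in the direction of the nonzero vector
\[
\big(y-\phi,\sqrt{\phi(y)}\big).
\]
The map $\Lambda$ is continuous. It sends $\Omega$ into the open hemisphere and $\partial\Oh$ into the equator. We show that each $(v,t)\in Y$ has exactly one preimage.

Suppose that $t>0$, and write $s_*=s_{C^*}$. For $y\in\Omega$ we have $\Theta(h_y)=(y,\phi)$ with $\phi=\phi(y)s_*(y)$. If $(v,t)=\lambda(y-\phi,\sqrt{\phi(y)})$ with $\lambda>0$, then $x=\lambda y$ solves
\begin{equation}\label{eq:minty}
x-t^2s_*(x)=v.
\end{equation}
Conversely, let $x\in C^\circ$ solve (\ref{eq:minty}) and put $\lambda=\omega(x)$. As $\omega(v)=0$, the functional $\phi=t^2s_*(x)/\lambda$ is a state. So $y=x/\lambda$ satisfies $\Theta(h_y)=(y,\phi)$ and $\Lambda(h_y)=(v,t)$. The solutions of (\ref{eq:minty}) are the critical points of $\frac12\|x-v\|^2+t^2\Psi_{C^*}(x)$. This function is strictly convex and has compact sublevel sets in $C^\circ$, so there is exactly one.

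Suppose that $t=0$. By Moreau's decomposition there are unique $x\in C$ and $\psi\in C^*$ with $v=x-\psi$ and $\psi(x)=0$. Here $\lambda=\omega(x)=\psi(u)$ is positive, as $v\neq0$. So $(x/\lambda,\psi/\lambda)$ is the only point $(y,\phi)\in\Sigma$ for which $y-\phi$ is a positive multiple of $v$. Hence $\Lambda$ is a bijection, and it is a homeomorphism by compactness.

(ii) The conditions are sufficient by (i), as a homeomorphism between the boundaries of two balls extends radially. For necessity it suffices, again by (i), to show that all horofunctions are Busemann points when a duality map exists. Note that such a map sends $\Omega$ into the interior of $B_u^*$ by invariance of domain, and hence $\partial\Oh$ onto $\partial B_u^*$.

Let $\mathcal{P}=\Theta^{-1}(Z)$ be a part, where $Z$ is a cell of dimension $k$, and let $\sigma\colon Z\to\mathcal{P}$ be the section from Lemma \ref{lem:theta}. By assumption $\mathcal{P}$ is homeomorphic to $\R^m$ for some $m$. The map $\Theta\colon\mathcal{P}\to Z$ is proper, because $\partial\Oh$ is compact, and its section $\sigma$ is proper as well. If $k=0$, then $\mathcal{P}$ is compact, so it is a point. If $k\geq1$, then we pass to one-point compactifications and obtain maps $\mathbb{S}^k\to\mathbb{S}^m\to\mathbb{S}^k$ whose composition is the identity. So $m=k$ and the first map has nonzero degree. In both cases $\sigma$ is onto, which means that $\mathcal{P}$ consists of Busemann points.
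\end{proof}

\section{Cones with a modular face lattice}\label{sec:modular}
In this section $K$ is a cone spanning a space $W$. Two faces $F$ and $H$ are \emph{complementary} if $F\cap H=\{0\}$ and $F\vee H=K$. We write $\rho_F\colon W^*\to(\spn F)^*$ for the restriction map, and put
\[
T_H=\{v\in W\colon\psi(v)=0\mbox{ for all }\psi\in H^\perp\}.
\]

\subsection{Extension of positive functionals}
We begin with an observation that is valid in every cone.

\begin{lemma}\label{lem:complement}
For each face $F$ and each $u\in\ri K$ there is a complement $H$ of $F$ with $u\in\spn F+H$.
\end{lemma}
\begin{proof}
The closed convex set $(u+\spn F)\cap K$ contains no line, so it has an extreme point $w$. Let $H=\face(w)$. If $v\in F\cap H$, then $w\pm\varepsilon v$ lies in this set for small $\varepsilon>0$, so $v=0$. A functional that vanishes on $F$ and $H$ vanishes at $u$, so $F\vee H=K$.
\end{proof}

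The next criterion is how modularity will enter the proofs of Theorems \ref{thm:natural} and \ref{thm:cocompact}.

\begin{proposition}\label{prop:criterion}
Suppose that $\dim\face(\psi)\geq\dim F$ whenever $F$ is a nonzero exposed face of $K$ and $\psi\in K^*$ is strictly positive on $F\setminus\{0\}$. Then $K$ is modular.
\end{proposition}
\begin{proof}
We first show that for all such $F$ and $\psi$,
\begin{equation}\label{eq:onto}
\rho_F(\face(\psi))=F^*.
\end{equation}
Let $A$ be minimal among the faces of $\face(\psi)$ that contain some $\alpha$ with $\rho_F\alpha\in\ri F^*$. Then $A=\face(\alpha)$, so $\dim A\geq\dim F$. By minimality $\rho_F$ maps the relative boundary of $A$ into the boundary of $F^*$. Each line through $\alpha$ in $\spn A$ meets the relative boundary of $A$, so $\rho_F$ is not constant on it. Thus $\rho_F$ is injective on $\spn A$, and hence maps it bijectively onto $(\spn F)^*$. The connected set $\ri F^*$ meets the closed cone $\rho_F(A)$ but not its boundary. So $\rho_F(A)=F^*$, which proves (\ref{eq:onto}).

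Next we show that every face is exposed. Suppose that $\alpha\in K^*$ exposes $F$, and that $\beta\in F^*$ exposes a face $F_1$ of $F$. By (\ref{eq:onto}) we can extend $\beta$ to $\tilde\beta\in K^*$, and then $\alpha+\tilde\beta$ exposes $F_1$ in $K$. The claim follows, as each face is reached by a finite chain of faces, each exposed in the previous one.

Now let $F_1\subseteq F$ and $H$ be faces, with $F\neq\{0\}$, and put $F_2=F_1\vee(H\cap F)$. By Lemma \ref{lem:complement} the face $H\cap F$ has a complement $H_0$ in $H$. A functional $\psi$ exposing $H_0$ is strictly positive on $F\setminus\{0\}$. By (\ref{eq:onto}) there is a $\gamma\in\face(\psi)$ with $F\cap\ker\gamma=F_2$. It vanishes on $F_2\vee H_0=F_1\vee H$, so $(F_1\vee H)\cap F\subseteq F_2$. The opposite inclusion is trivial.
\end{proof}

In the other direction, modularity allows us to extend functionals.

\begin{lemma}\label{lem:extend}
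If $F$ and $H$ are complementary faces of a modular cone, then $\rho_F(H^\perp)=F^*$. In particular, $\spn F\cap T_H=\{0\}$.
\end{lemma}
\begin{proof}
No nonzero element of $H^\perp$ vanishes on $F$, so $\rho_F(H^\perp)$ is a closed subcone of $F^*$. By the bipolar theorem it suffices to find, for each $v\in\spn F\setminus F$, some $\psi\in H^\perp$ with $\psi(v)<0$. Take $x\in\ri F$. The open segment from $x$ to $v$ meets a proper face $F_1$ of $F$. By modularity $(F_1\vee H)\cap F=F_1$, so $F_1\vee H\neq K$. Any nonzero $\psi\in(F_1\vee H)^\perp$ has $\psi(x)>0$, and hence $\psi(v)<0$.
\end{proof}

For the rest of this section $K$ is modular. Its faces are then modular too. The face lattice has a rank function, with $\rk(F\vee H)+\rk(F\cap H)=\rk F+\rk H$. We call the faces of rank $1$, $2$ and $3$ \emph{points}, \emph{lines} and \emph{planes}. So the points are the extreme rays, and each line is a strictly convex cone.

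A line $L$ is \emph{smooth} at a point $q\subset L$ if the elements of $L^*$ that vanish on $q$ form a single ray. Their common kernel is the \emph{tangent hyperplane} $T_qL$ in $\spn L$. It meets $L$ only in $q$.

\begin{lemma}\label{lem:projection}
Let $F$ and $H$ be nonzero complementary faces.
\begin{enumerate}[(i)]
\item Each point lies on a line $e\vee q$ with points $e\subseteq F$ and $q\subseteq H$.
\item If each such line is smooth at $q$, then $W=\spn F\oplus T_H$. The projection $P_{F,H}$ onto $\spn F$ along $T_H$ acts on $\spn(e\vee q)$ as the projection onto $\spn e$ along $T_q(e\vee q)$. It maps each point of $e\vee q$ other than $q$ onto $e$, and $P_{F,H}(K)=F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is clear for points of $F$ or $H$. For any other point $x$, the rank formula shows that $e=(x\vee H)\cap F$ and $q=(x\vee e)\cap H$ are points, and $e\vee q=x\vee e$.

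For (ii), each $\psi\in H^\perp$ restricts to an element of $(e\vee q)^*$ that vanishes on $q$. So $T_q(e\vee q)\subseteq T_H$. By (i) the spaces $\spn(e\vee q)=\spn e\oplus T_q(e\vee q)$ span $W$, so $W=\spn F+T_H$. The sum is direct by Lemma \ref{lem:extend}. The remaining claims follow, as $K$ is generated by its extreme rays.
\end{proof}

\subsection{Projective planes}
A \emph{Lorentz cone} is a cone linearly isomorphic to $\{(t,v)\in\R\times\R^n\colon t\geq\|v\|_2\}$.

\begin{lemma}\label{lem:lorentz}
Let $L$ be a round cone with $\dim L\geq3$. If $\Aut(L)$ is transitive on ordered triples of distinct extreme rays, then $L$ is a Lorentz cone.
\end{lemma}
\begin{proof}
Fix $u\in\ri L$. Each extreme ray has a generator $a$ such that $b=u-a$ lies in the boundary of $L$. Let $\alpha,\beta\in L^*$ be the functionals with $\alpha(b)=\beta(a)=0$ and $\alpha(u)=\beta(u)=1$. The hyperplane $\alpha=\beta$ contains $u$ and has dimension at least $2$, so it contains a nonzero boundary vector $c$. The rays of $a$, $b$ and $c$ are distinct, and $\alpha(c)=\beta(c)>0$.

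Construct $a',b',c',\alpha',\beta'$ in the same way from a second extreme ray. Let $g\in\Aut(L)$ map the first triple of rays to the second, say $ga=\lambda a'$ and $gb=\nu b'$. By smoothness $\alpha'\circ g=\lambda\alpha$ and $\beta'\circ g=\nu\beta$. Evaluating at $c$ gives $\lambda=\nu$. So $\lambda^{-1}g$ fixes $u$ and maps $a$ to $a'$.

Thus the stabiliser of $u$ is transitive on the extreme rays. It is compact, as it preserves the order interval $[-u,u]$. By averaging we find an invariant inner product and an invariant compact base of $L$ through $u$. The relative boundary of this base is a single orbit, so the base is a Euclidean ball with centre $u$.
\end{proof}

\begin{proposition}\label{prop:plane}
If $\rk K=3$ and each line contains at least three points, then each line is a Lorentz cone.
\end{proposition}
\begin{proof}
The points and lines form a projective plane, and each line has dimension at least $3$. Call a line $N$ \emph{regular} if $N^\perp$ is a ray. Call a point $p$ \emph{regular} if all lines through $p$ are smooth at $p$.

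\emph{Step 1. If $N$ is a regular line, then each line $L\neq N$ is smooth at $p=L\cap N$.} Choose a point $q\neq p$ on $N$. It is a complement of $L$. By Lemma \ref{lem:extend}, each element of $L^*$ that vanishes on $p$ extends to an element of $q^\perp$. This extension lies in the ray $(p\vee q)^\perp=N^\perp$, which proves the claim. It follows that two distinct regular lines meet in a regular point.

\emph{Step 2. There are three regular lines without a common point.} By \cite[Theorem 18.8]{Ro}, $K$ is the intersection of its supporting half-spaces at those boundary vectors $x$ where the supporting hyperplane is unique. Such an $x$ lies in a line $N$. This line is regular, and $N^\perp$ defines the half-space at $x$. If all regular lines contained a point $p$, then $-p$ would lie in all these half-spaces, which is impossible.

\emph{Step 3. If $p$ is a regular point and $L$, $L'$ are lines not through $p$, then the perspectivity $x\mapsto(x\vee p)\cap L$ from $L'$ to $L$ is induced by a linear isomorphism of cones.} By Lemma \ref{lem:projection} the projection $P_{L,p}$ induces the perspectivity, so it maps $L'$ onto $L$. It is injective on $\spn L'$, because $\spn L'\cap T_p=\{0\}$ by Lemma \ref{lem:extend}.

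\emph{Step 4. Every point is regular.} Let $x$ be a point on a line $L$. The triangle from Step 2 has a vertex $p$ not on $L$, and $p$ is regular by Step 1. Let $N$ be the opposite side, and put $x'=(x\vee p)\cap N$. Choose a line $L'$ through $x'$ different from $N$ and from $x\vee p$. Then $L'$ does not contain $p$, and it is smooth at $x'$ by Step 1. The isomorphism $L'\to L$ from Step 3 maps $x'$ to $x$, so $L$ is smooth at $x$.

Hence each line is round and all perspectivities are linear. In any projective plane, the products of perspectivities that map a line to itself act transitively on its ordered triples of distinct points. So Lemma \ref{lem:lorentz} applies.
\end{proof}

\subsection{Homogeneity, self-duality and the proof of Theorem \ref{thm:modular}}
\begin{proposition}\label{prop:symmetric}
If each line of a modular cone $K$ is a Lorentz cone, then $K$ is symmetric.
\end{proposition}
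\begin{proof}
We may assume that $\dim K\geq2$. Lemma \ref{lem:projection}(ii) applies to every pair of nonzero complementary faces $F$ and $H$. Put $D=P_{F,H}-P_{H,F}$. For points $e\subseteq F$ and $q\subseteq H$ we can write
\[
e\vee q=\{(a,b,w)\colon a,b\geq0\mbox{ and }ab\geq\|w\|_2^2\},
\]
with $e$ and $q$ along the first two axes. In these coordinates $D(a,b,w)=(a,-b,0)$, so $\exp(tD)$ preserves $e\vee q$. These lines generate $K$, and hence $\exp(tD)\in\Aut(K)$ for all $t\in\R$.

Fix $u\in\ri K$. Call a generator $a$ of an extreme ray an \emph{atom} if $u-a$ lies in the boundary of $K$. In that case $F=\face(a)$ and $H=\face(u-a)$ are nonzero and complementary. The operator $D+\mathrm{Id}$ lies in the Lie algebra of $\Aut(K)$, and $(D+\mathrm{Id})u=2a$. As the atoms span $W$, the orbit of $u$ is open. This holds for each $u$ in the connected set $\ri K$, so $\Aut(K)$ is transitive on $\ri K$.

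We now construct the inner product. For an atom $a$, there is a state $\hat a$ of $(K,u)$ with $\hat a(a)=1$. It is unique, because it vanishes on the hyperplane $T_{\face(u-a)}$.

These notions pass to faces. Given a nonzero proper face $F$, choose a complement $H$ as in Lemma \ref{lem:complement}, and put $u_F=P_{F,H}u$. Then $u_F\in\ri F$ and $u-u_F\in H$. Let $a$ be an atom of $(F,u_F)$ with state $\alpha$. Then $a\leq u_F\leq u$, and $\alpha\circ P_{F,H}$ is a state of $(K,u)$ with value $1$ at $a$. So $a$ is an atom of $(K,u)$, and
\begin{equation}\label{eq:restrict}
\hat a=\alpha\circ P_{F,H}.
\end{equation}

In a Lorentz cone any interior vector can be taken to be $(1,0)$. The atoms are then the vectors $\frac12(1,v)$ with $\|v\|_2=1$. For $a=\frac12(1,v)$ and $b=\frac12(1,w)$ we get $\hat a(b)=\frac12(1+v\cdot w)=\hat b(a)$. Any two atoms of $K$ lie in a line, so (\ref{eq:restrict}) shows that $\hat a(b)=\hat b(a)$ for all atoms. If $\sum_i\lambda_ia_i=0$ is a relation between atoms, then $\sum_i\lambda_i\hat a_i(b)=\hat b(\sum_i\lambda_ia_i)=0$ for each atom $b$. Hence there is a symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $W$ with $\langle a,\cdot\rangle=\hat a$ for all atoms $a$. It is nonnegative on $K\times K$.

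By (\ref{eq:restrict}), this form restricts on $\spn F$ to the form of $(F,u_F)$, and $F$ is orthogonal to the chosen complement $H$. By induction on the dimension, starting from a ray, we may assume that the form is positive definite on the span of each proper face.

Let $x\in W$. Write $x=x_0+\lambda u$, where $\lambda\in\R$ and $x_0$ lies in a nonzero proper face $F$. With $H$ as above, $x$ is the sum of the orthogonal vectors $x_0+\lambda u_F\in\spn F$ and $\lambda(u-u_F)\in\spn H$. So $\langle x,x\rangle>0$ if $x\neq0$. If $x\notin K$, then $\lambda<0$, and an atom $a\in H$ satisfies $\langle a,x\rangle=\lambda<0$. Thus $K$ is self-dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Let $K$ be modular. By Lemma \ref{lem:complement} its face lattice is a complemented modular lattice of finite length. Such a lattice is a finite product of projective geometries in which each line has at least three points, where factors of rank $1$ and $2$ are allowed, see \cite[Chapter IV]{Bi}. Let $K_1,\ldots,K_m$ be the faces that correspond to the factors.

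Each extreme ray lies in some $K_i$, so $K=K_1+\cdots+K_m$. The face $K_i$ is complementary to the join of the others, so the sum is direct by Lemma \ref{lem:extend}. If $\rk K_i\leq2$, then $K_i$ is strictly convex. Otherwise each line of $K_i$ lies in a plane of $K_i$, and $K_i$ is symmetric by Propositions \ref{prop:plane} and \ref{prop:symmetric}.

Conversely, strictly convex cones are modular, and the face lattice of a direct sum is the product of the face lattices. That symmetric cones are modular is classical. It also follows from Lemma \ref{lem:stable} and Proposition \ref{prop:rescale} below.
\end{proof}

\begin{corollary}\label{cor:both}
The cones $K$ and $K^*$ are both modular if and only if $K$ is a direct sum of symmetric cones and round cones.
\end{corollary}
\begin{proof}
Sufficiency is clear from Theorem \ref{thm:modular}. For necessity, decompose $K$ as in that theorem. Cones of dimension at most $2$ are symmetric, so consider a strictly convex summand $K_i$ with $\dim K_i\geq3$. It is indecomposable, and hence so is $K_i^*$. As a face of $K^*$, the cone $K_i^*$ is modular. By Theorem \ref{thm:modular} it is symmetric or strictly convex, so $K_i$ is symmetric or round.
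\end{proof}

\section{Duality maps}
\subsection{Construction of natural duality maps}
Recall that the faces of the cone of squares $K$ in a Euclidean Jordan algebra are the sets $U_pK$, where $p$ is an idempotent and $U_p$ is its quadratic representation, see \cite{AS,FK}.

\begin{lemma}\label{lem:stable}
A direct sum of symmetric cones and strictly convex cones is stable.
\end{lemma}
\begin{proof}
It suffices to check, in each summand, that every sequence of faces has a subsequence that converges to a face. This is clear in a strictly convex cone. In a symmetric cone $K$ the idempotents form a compact set, and $p_k\to p$ implies that the projections $U_{p_k}$ converge to $U_p$. So $U_{p_k}K\to U_pK$.
\end{proof}

\begin{lemma}\label{lem:J}
Let $C^*$ be stable and $u\in\Omega$. Let $J\colon C\to C^*$ be a positively homogeneous homeomorphism that induces a bijection between the sets of faces. Suppose that for each face $F$ of $C$:
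\begin{enumerate}[(a)]
\item there is a $p\in\ri F$ with $p\leq u$ and $J(F)=\{\psi\in C^*\colon\psi(p)=\psi(u)\}$;
\item $\spn J(F)\cap\spn F^\perp=\{0\}$;
\item $A_u(x)\subseteq J(F)$ for all $x\in F\setminus\{0\}$.
\end{enumerate}
Then there is a natural duality map at $u$.
\end{lemma}
\begin{proof}
For $y\in\partial\Omega$ let $\hat y\in S_u$ be the normalisation of $Jy$. Define a continuous map $\chi\colon\Sigma\to B_u^*$ by $\chi(y,\phi)=\phi-\hat y$.

Let $F$ be a nonzero proper face, and take $p$ as in (a). On $S_u$ the function $\psi\mapsto\psi(p)$ attains its minimum $0$ exactly on $F^\perp\cap S_u$, and its maximum $1$ exactly on $J(F)\cap S_u$. So
\[
G=(F^\perp\cap S_u)-(J(F)\cap S_u)
\]
is a boundary face of $B_u^*$. If a point of $G$ is written as a difference of two states, then these lie in $F^\perp$ and $J(F)$ respectively, so they are unique by (b). It follows that $\chi$ is injective, and that $G$ is affinely isomorphic to the product of the two sets. As $J(\ri F)=\ri J(F)$, the map $\chi$ sends $\Sigma(F,E)$ onto the relative interior of the face
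\begin{equation}\label{eq:face}
(E\cap S_u)-(J(F)\cap S_u).
\end{equation}

Let $\phi-\psi\in\partial B_u^*$, with $\phi,\psi\in S_u$. Then some $x\in V\setminus\R u$ attains its minimum over $S_u$ at $\phi$ and its maximum at $\psi$. After adding a multiple of $u$ we have $x\in C\setminus\{0\}$ and $\phi(x)=0$. By (c), $\psi=\hat y$ for some $y\in\face(x)\cap\partial\Omega$, and $\phi(y)=0$. Thus $\chi$ is a homeomorphism onto $\partial B_u^*$.

By Theorems \ref{thm:walsh}(ii) and \ref{thm:ball}(i), $\chi\circ\Theta$ extends radially to a duality map. By (\ref{eq:subdiff}) and (c), the face (\ref{eq:face}) contains $\partial h_{y,E,z}(u)$ when $y\in\ri F$. So this duality map is natural.
\end{proof}

\begin{proposition}\label{prop:exists}
If $C$ is a direct sum of symmetric cones and round cones, then there is a natural duality map at each $u\in\Omega$.
\end{proposition}
\begin{proof}
The cone $C^*$ is stable by Lemma \ref{lem:stable}. We construct a map $J$ that satisfies (a) and (b) in Lemma \ref{lem:J}, with $p$ chosen such that
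\begin{equation}\label{eq:p}
x\in F\mbox{ and }x\leq u\mbox{\quad imply\quad}x\leq p.
\end{equation}
This gives (c). Indeed, if $x\in F$ has $M(x/u)=1$ and $\psi\in A_u(x)$, then $\psi(p)=1$. Properties (a), (b) and (\ref{eq:p}) pass to direct sums, so we may treat the summands separately.

If $C$ is symmetric, we take a Jordan product with unit $u$ and let $J$ be given by the trace form. For $F=U_pC$ we have $F^\perp=J(U_{u-p}C)$, and the idempotent $p$ has the required properties.

Let $C$ be round. For $a\in\partial C$ with $M(a/u)=1$, let $Ja$ be the unique state that vanishes at $u-a$. The map $a\mapsto u-a$ is an involution on the set of these vectors. So, by smoothness and strict convexity, $J$ extends to a positively homogeneous homeomorphism $\partial C\to\partial C^*$. We extend it to $C$ by $J(x+tu)=Jx+t\omega$ for $x\in\partial C$ and $t\geq0$. For the faces $\{0\}$, $\face(a)$ and $C$ we take $p=0$, $p=a$ and $p=u$, respectively. For $F=\face(a)$ the faces $J(F)$ and $F^\perp$ are distinct rays, so (b) holds. The other conditions are immediate.
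\end{proof}

For a symmetric cone the faces (\ref{eq:face}) are, up to sign, those assigned to the parts in \cite{LP}. So the negative of the homeomorphism constructed there is natural.

\subsection{Proof of Theorem \ref{thm:natural}}
\begin{proof}[Proof of Theorem \ref{thm:natural}]
By Corollary \ref{cor:both} and Proposition \ref{prop:exists} it remains to show that (i) implies (iii). By Theorem \ref{thm:ball}(ii) all horofunctions are Busemann points. Let $\Phi$ be a natural duality map at $u$. Let $y\in\partial\Omega$, and let $\phi$ be an extreme point of $S_u$ with $\phi(y)=0$. We write $h_{y,\phi}$ for the Busemann point $h_{y,E,z}$ in which $E$ is the ray of $\phi$, and $G_{y,\phi}$ for the smallest face of $B_u^*$ containing $\Phi(h_{y,\phi})$. By Theorem \ref{thm:ball}(i), invariance of dimension and (\ref{eq:subdiff}),
\begin{equation}\label{eq:key}
\dim G_{y,\phi}=\dim\face(y)-1\mbox{\quad and\quad}\phi-A_u(y)\subseteq G_{y,\phi}.
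\end{equation}

We first apply Proposition \ref{prop:criterion} to $C^*$. Let $N$ be a nonzero face of $C^*$ that is exposed by $w\in C$, and let $y\in C$ be strictly positive on $N\setminus\{0\}$. We must show that $\dim\face(y)\geq\dim N$. This is trivial if $y\in C^\circ$, so we may assume that $y\in\partial\Omega$. No nonzero element of $C^*$ vanishes at $y+w$, so we can choose the basepoint $u$ on the ray through $y+w$. Then $A_u(y)=N\cap S_u$, and (\ref{eq:key}) gives the inequality.

So $C^*$ is modular. By Theorem \ref{thm:modular} we have $C=C_1\oplus\cdots\oplus C_m$, where each $C_i^*$ is symmetric or strictly convex. It remains to show that if $C_i^*$ is strictly convex, then so is $C_i$.

Suppose instead that $C_i$ has a proper face $F$ with $\dim F\geq2$. Fix a basepoint $u$, an extreme point $\phi$ of $F^\perp\cap S_u$, and $y\in\ri F\cap\partial\Omega$. Let $y_1,y_2\in\partial\Omega$ generate distinct extreme rays of $F$. Each $h_{y_j,\phi}$ forms a part on its own, and it lies in the closure of the part of $h_{y,\phi}$. So $\Phi(h_{y_1,\phi})$ and $\Phi(h_{y_2,\phi})$ are distinct extreme points of $G_{y,\phi}$. By (\ref{eq:key}) they equal $\phi-\psi_1$ and $\phi-\psi_2$, where $\psi_j\in A_u(y_j)\subseteq C_i^*\cap S_u$.

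As $C_i^*$ is strictly convex, the midpoint of $\psi_1$ and $\psi_2$ lies in the relative interior of $C_i^*\cap S_u$. Hence the face $G_{y,\phi}$ contains $\phi-(C_i^*\cap S_u)$. By (\ref{eq:key}) this gives $\dim C_i\leq\dim F$, which is a contradiction.
\end{proof}

\subsection{Cocompact actions and the proof of Theorem \ref{thm:cocompact}}
A cocompact group yields the inequality in Proposition \ref{prop:criterion} by a different route.

\begin{proposition}\label{prop:rescale}
If $\Aut(K)$ acts cocompactly on $\ri K$ and $K^*$ is stable, then $K$ is modular.
\end{proposition}
\begin{proof}
Let $F$ be a nonzero face of $K$, and let $\psi\in K^*$ be strictly positive on $F\setminus\{0\}$. Take $y\in\ri F$ and $u\in\ri K$. By cocompactness we can write $y+u/k=g_kx_k$, where $g_k\in\Aut(K)$ and the $x_k$ lie in a compact subset of $\ri K$. The order intervals $[-x_k,x_k]$ contain a fixed neighbourhood of $0$, and their images under $g_k$ are uniformly bounded. So, after passing to a subsequence, $x_k\to x\in\ri K$ and $g_k$ converges to a linear map $g$ with $g(K)\subseteq K$ and $gx=y$.

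We claim that $g(K)=F$. Each element of $K$ is dominated by a multiple of $x$, so $g(K)\subseteq\face(y)=F$. If $0\leq v\leq y$, then $0\leq g_k^{-1}v\leq x_k$, and $g$ maps each accumulation point of $(g_k^{-1}v)$ to $v$. This proves the claim.

It follows that $\beta\mapsto\beta\circ g$ is injective on $(\spn F)^*$ and maps $F^*$ into $K^*$. Each $\beta\in F^*$ is dominated on $F$ by a multiple of $\psi$, so $\beta\circ g\in\face(\psi\circ g)$. As $K^*$ is stable, we conclude that
\[
\dim F\leq\dim\face(\psi\circ g)\leq\liminf_{k\to\infty}\dim\face(\psi\circ g_k)=\dim\face(\psi).
\]
So $K$ is modular by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocompact}]
By Proposition \ref{prop:exists} and Lemma \ref{lem:stable}, (iv) implies (i) and (iii). By Theorem \ref{thm:ball}(ii), (i) implies (ii). In particular, all four conditions hold if $C$ is symmetric.

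Assume from now on that $C$ is not symmetric. By a theorem of Walsh \cite{Wa2}, every isometry of $(\Omega,d_H)$ is then induced by an element of $\Aut(C)$. So $\Aut(C)$ acts cocompactly on $C^\circ$. Vinberg's $*$-map is an equivariant homeomorphism from $C^\circ$ onto $\ri C^*$, see \cite[Section I.3]{FK}. Hence $\Aut(C^*)$ acts cocompactly on $\ri C^*$. Proposition \ref{prop:rescale}, Theorem \ref{thm:modular} and Lemma \ref{lem:stable} now give
\[
C^*\mbox{ stable}\ \Longrightarrow\ C\mbox{ modular}\ \Longrightarrow\ C\mbox{ stable}\ \Longrightarrow\ C^*\mbox{ modular}\ \Longrightarrow\ C^*\mbox{ stable}.
\]
In view of Theorem \ref{thm:walsh}(ii), each of (ii) and (iii) implies that $C$ and $C^*$ are modular. This gives (iv) by Corollary \ref{cor:both}.

Finally, suppose that the action is transitive and that (iv) holds. The identity component of $\Aut(C)$ is transitive on $C^\circ$ and preserves each indecomposable summand. So each round summand is homogeneous. A strictly convex homogeneous cone has rank at most $2$ in Vinberg's theory, and is therefore a Lorentz cone \cite{Vi}. Thus $C$ is symmetric, contrary to our assumption. This proves the last assertion.
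\end{proof}

\section{Final remarks}\label{sec:final}
Both hypotheses in Theorem \ref{thm:natural}(i) are needed. The cone over a regular pentagon is self-dual for a suitable aperture. If $u$ is the centre of the pentagon, then the identity map satisfies the conditions of Lemma \ref{lem:J}. So there is a natural duality map at the centre, but not at every basepoint.

To see the role of naturality, let $\Omega$ be a planar domain whose boundary has exactly one corner and exactly one maximal line segment, with the corner not on the segment. Every planar convex body has a closed set of faces, so all horofunctions are Busemann points. The circle $\Sigma$ has two one-dimensional cells, and their closures are disjoint. The body $S_u$ has exactly one edge, which is dual to the corner, so $B_u^*$ has two disjoint edges. By Theorem \ref{thm:ball} there is a duality map at every basepoint, although neither edge of $B_u^*$ comes from the segment. Such coincidences are the reason why, for arbitrary domains and arbitrary duality maps, we give the criterion in Theorem \ref{thm:ball}(ii) and not a list. If the corner is rounded off, then $B_u^*$ becomes strictly convex and there is no duality map at any basepoint, even though $\Oh$ is still a ball.

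The round cones cannot be omitted from Theorem \ref{thm:cocompact}, as there are many strictly convex divisible domains other than ellipsoids \cite{Be}. Nor can stability be weakened to closedness of the set of extreme rays, which suffices for discrete groups \cite{Zi}. Vinberg's cone of real positive semidefinite $3\times3$ matrices $(a_{ij})$ with $a_{23}=0$ is homogeneous and not symmetric. Its extreme rays are spanned by the matrices $vv^T$ with $v_2v_3=0$, so they form a closed set.

Duality maps also exist for bounded symmetric domains \cite{CCL} and for products of smooth strongly convex balls \cite{LP}. These examples parallel the two kinds of summands in Theorem \ref{thm:natural}, which suggests the following question.

\begin{problem}
Let $D\subset\mathbb{C}^n$ be a bounded convex domain that is not biholomorphic to a product. Suppose that its Kobayashi distance has a natural duality map at every basepoint, and that some part contains more than one point. Is $D$ biholomorphic to a bounded symmetric domain?
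\end{problem}

\end{document}
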